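\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\av}{\boldsymbol a}
\newcommand{\gv}{\boldsymbol g}
\newcommand{\xxi}{\boldsymbol\xi}
\newcommand{\mmu}{\boldsymbol\mu}
\newcommand{\oo}{\boldsymbol 0}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\Uh}{\widehat{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
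\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\title[The Price of Certifying High Reliability]{The Price of Certifying High Reliability from Limited Data in Chance-Constrained Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study chance-constrained programs in which the distribution is known only through $N$ observations, the permitted violation probability $\alpha$ is far below $1/N$, and the decision must be feasible with a prescribed confidence. Assuming only that the density is log-concave, we determine the least cost at which this can be done. We construct an uncertainty set that is valid in finite samples for arbitrarily small $\alpha$, and prove that it is optimal at every log-concave distribution and for every program with convex safe sets. Up to a dilation by $1+\eps$ and, in fixed dimension, a factor polylogarithmic in $1/\alpha$ in the sample size, any valid method must protect against all of this set. Three consequences follow. First, when $\alpha=N^{-b}$ and the negative log-density grows with index $\gamma$, the cheapest certified decision is asymptotically $(\gamma-1+b)/(\gamma b^{1/\gamma})$ times as large as the optimal decision under full information. At $\alpha=N^{-2}$ this premium never exceeds $6.2\%$. Second, for joint linear constraints and Gaussian data, the same constant is optimal in every dimension $d=o(N)$ and is attained by second-order cone programming. Finally, for heavy-tailed convex measures the premium is a power of $N$, whose exponent we identify.
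\end{abstract}
\maketitle

\section{Introduction}
A grid operator holds a few thousand records of demand and must size its reserves so that a shortfall occurs in at most one period out of a million. Nothing that rare appears in the records. The operator can extrapolate, but a regulator will want evidence that the resulting plan meets the target. Can the records supply such evidence without a parametric model? If they can, how much more must the operator spend than someone who knows the distribution of demand? This paper answers both questions.

\subsection{Chance-constrained optimization from data}
The standard model for such problems, going back to \citet{CC59}, is
\begin{equation}\label{eq:ccp}
\mathtt{CCP}(\alpha):\qquad \min_{\xx\in\cX}\ c(\xx)\quad\text{s.t.}\quad \Prob\{g_k(\xx,\xxi)\le0,\ k=1,\dots,K\}\ge1-\alpha ,
\end{equation}
where $\xxi$ is a random vector in $\R^d$. When only $N$ independent observations of $\xxi$ are available, the scenario approach \citep{CC06,CG08}, sample average approximation \citep{LA08} and learning-based robust optimization \citep{HHL21} return decisions that are feasible with confidence $1-\beta$. All of them require $N$ to be at least of order $1/\alpha$.

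\citet{DM25} showed that the optimal decisions of \eqref{eq:ccp} obey a scaling law as $\alpha\to0$. They used it to extrapolate a sample-based solution to decisions that are approximately Pareto efficient at violation probabilities well below $1/N$. Their result does not say which point of the extrapolated trajectory meets a given target $\alpha$. They close by noting that a high-confidence guarantee of feasibility for $\alpha\ll1/N$ remains a challenge, and that it requires stronger assumptions on the distribution.

\subsection{Research questions and our contributions}
We take log-concavity as the additional assumption. It is nonparametric, involves no constant that the modeler must specify, and is the classical structural assumption in chance-constrained programming \citep{P73}. We call a data-driven rule \emph{certified} if, under every log-concave distribution, it returns an infeasible decision with probability at most $\beta$. Our question is how cheap a certified decision can be at a given distribution.

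\subsubsection{The least cost of a certified decision}
Let $\cD_t$ be the set on which the density is at least $e^{-t}$ times its maximum. In fixed dimension, a planner who knows the distribution must essentially protect against $\cD_{\log(1/\alpha)}$, whereas $N$ observations reveal $\cD_t$ only up to $t\approx\log N$. Continue the support function of $\cD_t$ along its tangent line in $t$, from $\log N$ to $\log(1/\alpha)$, and call the resulting convex set the \emph{tangent body}. Our main result, Theorem~\ref{thm:main}, shows that
\begin{quote}
\emph{the least cost of a certified decision is the cost of robust optimization over the tangent body.}
\end{quote}
The upper bound is attained by a polytope built from order statistics, without tuning parameters or an estimate of the tail index. The lower bound holds for every certified rule, including rules designed for the particular distribution and program at hand. Both bounds are non-asymptotic and hold for all log-concave distributions, with no regularity of the tails.

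\subsubsection{Implications of this characterization}\

\textbf{Application 1: The exact price of certification for light tails.} Let $\alpha=N^{-b}$, and suppose that the negative log-density is regularly varying with index $\gamma$, as in \citet{DM25}. The cheapest certified decision is asymptotically larger than the full-information optimum by the factor
\begin{equation}\label{eq:price}
\Pi(b,\gamma)=\frac{\gamma-1+b}{\gamma\,b^{1/\gamma}} .
\end{equation}
The factor does not depend on the constraints, the dimension or the dependence structure. It equals one for exponential-type tails, and it is below $1.062$ for every $\gamma$ when $b=2$.

\textbf{Application 2: Joint linear constraints in high dimensions.} For Gaussian data, with the modeler still assuming only log-concavity, the constant $\Pi(b,2)$ remains exact whenever $d=o(N)$ and $K=N^{o(1)}$. It is attained by solving $O(\log(1/\alpha))$ second-order cone programs.

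\textbf{Application 3: The price of certification for heavy tails.} Suppose the modeler assumes a weaker convexity condition that allows power-law tails of index $\nu$, and the true index is $\gamma\ge\nu$. The price is then $N^{(b-1)(1/\nu-1/\gamma)+o(1)}$.

\subsection{Related literature on guarantees beyond the range of the data}
\citet{NS06} obtain sample sizes polynomial in $\log(1/\alpha)$ by amplifying the scenarios and appealing to concentration of measure. Their amplification does not adapt to the observed tail. \citet{BJZ24} derive scaling laws for linear chance constraints and analyze the scenario approach with at least $1/\alpha$ samples. The closest recent work is \citet{CDLS26}, who rescale the decision in the scenario program and reduce the sample size to a fractional power of $1/\alpha$. Their method takes the tail index as an input, and its feasibility guarantee is asymptotic and on the logarithmic scale. These works do not give a lower bound on the cost of every valid method.

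In one dimension, extrapolating from two order statistics under an increasing hazard rate is due to \citet{HK64}; see also \citet{BP66}. Formula \eqref{eq:qhat} below is their idea, applied uniformly over directions. Univariate confidence bounds under shape constraints are developed by \citet{LM17}, \citet{LMW21} and \citet{BLZ23}, and the last of these quantifies the conservativeness of its own bound. \citet{F13} proved that sample hulls, floating bodies and density level sets of a log-concave law nearly coincide at level $1/N$. Lemma~\ref{lem:lc} is in the same spirit.

Our lower bounds use two-point comparisons, as in \citet{BS56} and \citet{D88}. Asking for the least conservative of all valid decision rules follows \citet{VEK21}. The new ingredients are the multivariate least favorable distributions, one for general log-concave laws and one for Gaussian laws in high dimensions, and the proof that data-driven rules match them with constant $1+\eps$.

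\textbf{Organization of the paper.} Section~\ref{sec:model} states the assumptions. Section~\ref{sec:main} presents the certificate and the main theorem. Sections~\ref{sec:light}--\ref{sec:heavy} treat the three applications. All proofs are in the appendices.

\section{Model description and assumptions}\label{sec:model}
\textbf{Notational conventions.} We write $\|\cdot\|$ for the Euclidean norm, $B$ for its closed unit ball, $\TV$ for total variation distance and $\bar\Phi$ for the standard normal tail. Densities are taken upper semicontinuous. Throughout, $\alpha\le e^{-5}$, $\beta\le1/10$ and $\ell=\log(1/\alpha)$.

\subsection{Assumptions on the constraints and the cost}
The safe set of a decision is $\cS(\xx)=\{\zz\in\R^d:\max_kg_k(\xx,\zz)\le0\}$.

\begin{assumption}\label{as:convex}
For every $\xx\in\cX$, the set $\cS(\xx)$ is closed and convex.
\end{assumption}

This is all that the main theorem needs. The set $\cX$ and the cost $c$ are arbitrary, and may for instance involve integer variables. To express the results as ratios, we use a form of the homogeneous model of \citet{DM25}.

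\begin{assumption}\label{as:hom}
There is $r\ne0$ such that, for all $\xx\in\cX$ and $t>0$, we have $t^r\xx\in\cX$, $\cS(t^r\xx)=t\cS(\xx)$, $c(t^r\xx)=t^rc(\xx)$ and $r\,c(\xx)>0$.
\end{assumption}

Under Assumption~\ref{as:hom}, the cost is an increasing function of the \emph{size} $\sigma(\xx)=|c(\xx)|^{1/r}$, and a ratio $\Pi$ of sizes is a ratio $\Pi^r$ of costs. Let $\sigma^*_\alpha$ be the infimum of the size over the feasible set of $\mathtt{CCP}(\alpha)$, and put
\[
\cV(A)=\inf\{\sigma(\xx):\xx\in\cX,\ A\subseteq\cS(\xx)\},\qquad\text{so that }\cV(tA)=t\cV(A).
\]

\begin{assumption}\label{as:cone}
We have $0<\cV(B)<\infty$. The density of $\xxi$ vanishes outside a cone $\cE$, where either $\cE=\R^d$, or $\cE=\R^d_+$ and $\cS(\xx)-\R^d_+\subseteq\cS(\xx)$ for all $\xx$. We write $\Theta$ for the set of unit vectors in $\cE$.
\end{assumption}

\begin{example}
In capacity sizing, transportation and network design, $\cS(\xx)$ is the set of demands that the capacities $\xx$ can serve. It is a polyhedron that is closed under lowering demand, and $r=1$. Maximizing a linear profit over a cone subject to $\xx^\intercal B_k\xxi\le1$ for $k\le K$ gives $r=-1$, once decisions without positive profit are discarded.
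\end{example}

\subsection{Assumptions on the probability distribution of $\xxi$}
Let $\cC$ be the class of distributions on $\R^d$ with a log-concave density $f$. For $\nu>0$, let $\cC_\nu$ be the class for which $f^{-1/(d+\nu)}$ is convex \citep{B75}. It contains the multivariate $t$-distributions with at least $\nu$ degrees of freedom. These classes express what the modeler assumes.

To evaluate the price at a particular distribution we use the two tail conditions of \citet{DM25}. In both, $\varphi$ is continuous and positive on $\cE\setminus\{\oo\}$, $\gamma>0$, and the relation holds as $t\to\infty$ uniformly on compact subsets of $\cE\setminus\{\oo\}$.
\begin{itemize}
\item[$(\mathscr L)$] $-\log f(t\zz)\sim\varphi(\zz)\lambda(t)$, where $\lambda$ is regularly varying with index $\gamma$.
\item[$(\mathscr H)$] $f(t\zz)\sim\varphi(\zz)t^{-d}\lambda(t)$, where $\lambda$ is regularly varying with index $-\gamma$.
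\end{itemize}

\subsection{Certified decision rules}
\begin{definition}
A \emph{rule} is a measurable, possibly randomized, map from independent observations of $\xxi$ to either a decision or an abstention. An abstention has infinite cost and size. The rule is \emph{$(\alpha,\beta)$-certified} for a class $\mathcal P$ if, for every $\Prob\in\mathcal P$, the probability that it returns a decision $\xx$ with $\Prob\{\xxi\notin\cS(\xx)\}>\alpha$ is at most $\beta$.
\end{definition}

The tail conditions alone cannot support a certificate, so some restriction on shape is needed.

\begin{proposition}\label{prop:need}
Let Assumptions~\ref{as:convex}--\ref{as:cone} hold and let $\Prob$ satisfy $(\mathscr L)$ or $(\mathscr H)$. Consider a rule that uses $N$ observations and is $(\alpha,\beta)$-certified for all distributions satisfying the same condition. Under $\Prob$, it returns a decision with probability at most $\beta+CN\alpha$, where $C$ depends only on $\Prob$.
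\end{proposition}

\section{The least cost of a certified decision}\label{sec:main}
\subsection{A finite-sample certificate beyond the $1/N$ barrier}
For $\uu\ne\oo$, let $Y_1(\uu)\ge\dots\ge Y_N(\uu)$ be the ordered values of $\uu^\intercal\xxi_1,\dots,\uu^\intercal\xxi_N$. Put
\[
\kappa=4\big[(d+1)\log(2N+1)+\log(8/\beta)\big].
\]
For $0<\delta\le\kappa/N$, define the extrapolated quantile
\begin{equation}\label{eq:qhat}
\hat q_\delta(\uu)=\min_{4\kappa\le j\le N}\Big\{Y_1(\uu)+\tau_j\big(Y_1(\uu)-Y_j(\uu)\big)\Big\},\qquad
\tau_j=\frac{\log(\kappa/(N\delta))}{\log(j/(2\kappa))}.
\end{equation}
Finally, let $\Gamma(t)=(et/d)^de^{-t}$, which decreases from $1$ to $0$ on $[d,\infty)$.

\begin{algo}[Robust optimization over an extrapolated set]\label{alg:1}
The input is a target $\alpha\le1/N$ and $N\ge28\kappa$ observations.
\begin{enumerate}
\item Let $t_\alpha\ge d$ solve $\Gamma(t_\alpha)=\alpha$. Put $\delta_\alpha=\ell^{-d}e^{-t_\alpha}/15$ and $j_0=\lceil N/7\rceil$.
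\item Form the set
\[
\Uh=\Big\{\zz\in\R^d:\ \big(1-\tfrac1\ell\big)\uu^\intercal\zz+\tfrac1\ell Y_{j_0}(\uu)\le\hat q_{\delta_\alpha}(\uu)\ \text{ for all }\uu\ne\oo\Big\}.
\]
\item Minimize $c(\xx)$ over $\xx\in\cX$ subject to $\Uh\subseteq\cS(\xx)$. Abstain if this is infeasible.
\end{enumerate}
\end{algo}

If the minimum in Step 3 is not attained, any near-minimizer may be returned, and statements about cost refer to the infimum. The order statistics are linear in $\uu$ on each cone cut out by the hyperplanes $\uu^\intercal(\xxi_i-\xxi_{i'})=0$, so only the edges of these cones need to be checked. Hence $\Uh$ is almost surely a polytope with at most $2N^{2(d-1)}$ facets. Step 3 is a scenario program whose scenarios are the vertices of $\Uh$.

\begin{theorem}[\textbf{Finite-sample certificate}]\label{thm:valid}
Let $\Prob\in\cC$, $N\ge28\kappa$ and $\alpha\le1/N$. With probability at least $1-\beta$, both of the following hold:
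\begin{itemize}
\item[a)] $\Prob\{\uu^\intercal\xxi\ge\hat q_\delta(\uu)\}\le\delta$ for all $\uu\ne\oo$ and all $\delta\le\kappa/N$;
\item[b)] $\Prob\{\xxi\notin\Uh\}\le\alpha$.
\end{itemize}
In particular, Algorithm~\ref{alg:1} is $(\alpha,\beta)$-certified for $\cC$.
\end{theorem}

A sample of size $O(d\log(d+1)+\log(1/\beta))$ therefore suffices for a valid certificate at any $\alpha$. We now turn to its cost.

\subsection{Main result: Optimality at every log-concave distribution}
Let $\Prob\in\cC$ have density $f$ and mean $\mmu$, and put $\psi=\log(\max f/f)$. For $t\ge0$ let
\[
\cD_t=\{\zz:\psi(\zz)\le t\},\qquad h_t(\uu)=\max_{\zz\in\cD_t}\uu^\intercal\zz .
\]
The map $t\mapsto h_t(\uu)$ is concave and nondecreasing. Write $h'_t(\uu)$ for its right derivative.

\begin{definition}
For $0<L\le t$, the \emph{tangent body} from level $L$ to level $t$ is
\begin{equation}\label{eq:tangent}
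\cT_{L,t}=\big\{\zz:\ \uu^\intercal\zz\le h_L(\uu)+(t-L)h_L'(\uu)\ \text{ for all }\uu\big\}.
\end{equation}
\end{definition}

Put $\Lambda=d\log\ell+\log(1/\beta)$. For $\eps\in(0,1)$, write $\cT^\pm_L=\mmu+(1\pm\eps)(\cT_{L,\ell}-\mmu)$.

\begin{theorem}[\textbf{The tangent body is sufficient and necessary}]\label{thm:main}
Let Assumption~\ref{as:convex} hold, let $\Prob\in\cC$, and let $\eps\in(0,1)$.
\begin{itemize}
\item[a)] Suppose that $N\ge28\kappa$, $\alpha\le1/N$ and $d\le L\le\log N-25\Lambda/\eps$. Then, with probability at least $1-2\beta$,
\[
\Uh\subseteq\cT_L^+ .
\]
\item[b)] Suppose that $\log n+2\Lambda\le L\le\ell$ and $\ell\ge25\Lambda/\eps$. Consider any rule that uses $n$ observations and is $(\alpha,\beta')$-certified for $\cC$. Then, with probability at least $1-\beta'-\beta$ under $\Prob$, the rule abstains or returns a decision $\xx'$ with
\[
\cT_L^-\subseteq\cS(\xx').
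\]
\end{itemize}
\end{theorem}

Thus Algorithm~\ref{alg:1} pays at most the cost of robust optimization over $\cT_L^+$, and every certified rule pays at least the cost of robust optimization over $\cT_L^-$. Taking $L=\log n+2\Lambda$ in both parts compares them directly.

\begin{corollary}[\textbf{Instance optimality}]\label{cor:inst}
Let Assumption~\ref{as:convex} hold, with $\Prob\in\cC$, $N\ge28\kappa$ and $\alpha\le1/N$. Consider any rule that is $(\alpha,\beta')$-certified for $\cC$ and uses
\[
n\le N\,(\beta/\ell^d)^{27/\eps}
\]
observations. With probability at least $1-\beta'-3\beta$, it abstains or returns $\xx'$ with
\[
\Uh\subseteq\mmu+\tfrac{1+\eps}{1-\eps}\big(\cS(\xx')-\mmu\big).
\]
Suppose also that Assumption~\ref{as:hom} holds, and that either $\mmu=\oo$ or the orthant case of Assumption~\ref{as:cone} applies. Then, on this event, $\cV(\Uh)\le\frac{1+\eps}{1-\eps}\,\sigma(\xx')$.
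\end{corollary}

\subsubsection{A discussion on the lower bound}
The tangent bodies are the level sets of a second log-concave density, which is proportional to $f$ on $\cD_L$. Fewer than about $e^L$ observations cannot tell the two apart, so a certified rule must be feasible under both. The same least favorable distribution serves for all programs.

The bound also applies to distributionally robust optimization. If a data-driven ambiguity set covers each log-concave distribution with probability $1-\beta'$, then the associated robust program is a certified rule. No such ambiguity set, of whatever form, can beat Theorem~\ref{thm:main}(b).

\subsubsection{A discussion on the constants}
We have not optimized the numerical constants, and the relative errors decay only logarithmically in $N$. The ratio $N/n$ in Corollary~\ref{cor:inst} is polylogarithmic in $1/\alpha$ but exponential in $d$. Section~\ref{sec:gauss} removes this dependence for Gaussian data and linear constraints. We do not determine the least certified cost at a general log-concave distribution in high dimensions.

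\section{Application I: The exact price of certification for light tails}\label{sec:light}
Under $(\mathscr L)$, let $s(\cdot)$ be an asymptotic inverse of $\lambda$, let $\cD^*=\{\zz\in\cE:\varphi(\zz)\le1\}$ with $\varphi(\oo)=0$, and put $\sigma^*=\cV(\cD^*)\in(0,\infty)$. Log-concavity forces $\gamma\ge1$.

\begin{theorem}[\textbf{Scaling law for certified decisions}]\label{thm:light}
Let Assumptions~\ref{as:convex}--\ref{as:cone} hold and let $\Prob\in\cC$ satisfy $(\mathscr L)$. Let $N\to\infty$ with $\alpha=N^{-b}$, where $b$ and $\beta$ may depend on $N$, $\liminf b>1$ and $\log b+\log(1/\beta)=o(\log N)$. Put
\[
\sigma_N=\sigma^*\,s(\log N)\Big(1+\frac{b-1}{\gamma}\Big).
\]
\begin{itemize}
\item[a)] The full-information optimum satisfies $\sigma^*_\alpha\sim\sigma^*s(b\log N)$.
\item[b)] Algorithm~\ref{alg:1} has size at most $(1+o(1))\sigma_N$ with probability at least $1-2\beta$.
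\item[c)] Every rule that uses $N$ observations and is $(\alpha,\beta')$-certified for $\cC$ has size at least $(1-o(1))\sigma_N$ with probability at least $1-\beta'-o(1)$.
\end{itemize}
For fixed $b$, the ratio $\sigma_N/\sigma^*_\alpha$ converges to the constant $\Pi(b,\gamma)$ in \eqref{eq:price}.
\end{theorem}

Part (a) is the scaling law of \citet{DM25}, which we rederive here for completeness. Parts (b) and (c) say that, beyond level $1/N$, the certified size follows the tangent line of that law as a function of $\log(1/\alpha)$. The range of $b$ includes targets as small as $\alpha=\exp(-N^{o(1)})$.

The price is largest when $1/\gamma=1/\log b-1/(b-1)$. Hence
\[
1\le\Pi(b,\gamma)\le\frac{(b-1)\,b^{1/(b-1)}}{e\log b}\qquad\text{for all }\gamma\ge1 .
\]
The upper bound is Specht's ratio, the sharp constant in the reverse arithmetic--geometric mean inequality. Table~\ref{tab:price} lists some values.

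\begin{table}[h]
\caption{The asymptotic price of certification $\Pi(b,\gamma)$}\label{tab:price}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Target $\alpha$ & $N^{-1.5}$ & $N^{-2}$ & $N^{-3}$ & $N^{-5}$\\ \hline\hline
Exponential-type tails ($\gamma=1$) & 1 & 1 & 1 & 1\\
Gaussian-type tails ($\gamma=2$) & 1.021 & 1.061 & 1.155 & 1.342\\
Worst case over $\gamma\ge1$ & 1.021 & 1.061 & 1.160 & 1.367\\ \hline
\end{tabular}
\end{table}

The proof uses $(\mathscr L)$ only through the convergence $\cD_t/s(t)\to\cD^*$. It therefore also covers independent gamma demands with shape at least one, as in the experiments of \citet{DM25}. For these $\gamma=1$, and certification is asymptotically free.

\section{Application II: Joint linear chance constraints in high dimensions}\label{sec:gauss}
In this section $\cX$ is compact and convex, $c$ is continuous and convex, and
\[
\cS(\xx)=\{\zz:\av_k(\xx)^\intercal\zz\le w_k(\xx),\ k=1,\dots,K\}
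\]
with $\av_k$ and $w_k$ affine. No homogeneity is assumed. For a vector $\mmu$ and a covariance matrix $\Sigma$, consider the program with safety factor $\rho$,
\begin{equation}\label{eq:socp}
V(\rho)=\min\big\{c(\xx):\xx\in\cX,\ \av_k(\xx)^\intercal\mmu+\rho\|\Sigma^{1/2}\av_k(\xx)\|\le w_k(\xx)\text{ for all }k\big\},
\end{equation}
with $V(\rho)=\infty$ if it is infeasible. If $\xxi\sim\mathcal N(\mmu,\Sigma)$, the optimal value of $\mathtt{CCP}(\alpha)$ lies between $V(\bar\Phi^{-1}(\alpha))$ and $V(\bar\Phi^{-1}(\alpha/K))$. When $\alpha=N^{-b}$ and $K=N^{o(1)}$, both safety factors are asymptotic to $\sqrt{2b\log N}$.

\begin{algo}[Candidates from one half of the data, certificates from the other]\label{alg:2}\
\begin{enumerate}
\item Compute the sample mean and covariance of the first $\lceil N/2\rceil$ observations. For $\rho=1,\dots,\lceil\ell\rceil$, solve \eqref{eq:socp} with these estimates. Call the solution $\xx_\rho$ when it exists.
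\item For each $\rho$ and $k$ with $\av_k(\xx_\rho)\ne\oo$, project the remaining $n=\lfloor N/2\rfloor$ observations on $\av_k(\xx_\rho)$. Compute \eqref{eq:qhat} from this scalar sample, with $\delta=\alpha/K$ and with $(1,n,\beta/(K\lceil\ell\rceil))$ in place of $(d,N,\beta)$. Abstain if $n<28\kappa$ for this value of $\kappa$.
\item Accept $\xx_\rho$ if each of its bounds is at most the corresponding $w_k(\xx_\rho)$. Return the cheapest accepted candidate, or abstain if there is none.
\end{enumerate}
\end{algo}

\begin{theorem}[\textbf{The optimal certified safety factor}]\label{thm:gauss}
For $\alpha\le1/N$, Algorithm~\ref{alg:2} is $(\alpha,\beta)$-certified for $\cC$.

Fix $b>1$, $\beta$ and $\eps\in(0,1)$. Let $N\to\infty$ with $\alpha=N^{-b}$, $d=o(N)$ and $K=N^{o(1)}$. The program and the distribution $\Prob=\mathcal N(\mmu,\Sigma)$, $\Sigma\succ0$, may vary arbitrarily with $N$. Put
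\[
\rho_N=\frac{1+b}{2}\sqrt{2\log N}.
\]
\begin{itemize}
\item[a)] With probability tending to one, Algorithm~\ref{alg:2} has cost at most $V((1+\eps)\rho_N)$.
\item[b)] Every rule that uses $N$ observations and is $(\alpha,\beta')$-certified for $\cC$ has cost at least $V((1-\eps)\rho_N)$ with probability at least $1-\beta'-o(1)$.
\end{itemize}
\end{theorem}

The optimal certified safety factor is thus $\Pi(b,2)=(1+b)/(2\sqrt b)$ times the full-information one, even when the dimension is almost as large as the sample size.

The lower bound needs a different construction from Theorem~\ref{thm:main}(b). When $d\gg\log N$, the set $\cD_{\log N}$ carries almost no mass, so the tail cannot be altered unnoticed in all directions at once. We use convex duality to find $K$ directions to which every cheap decision is exposed, and thicken the tail along those directions only.

\section{Application III: The price of certification for heavy tails}\label{sec:heavy}
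Suppose now that the modeler assumes only $\Prob\in\cC_\nu$. If $\Prob$ also satisfies $(\mathscr H)$, then $\gamma\ge\nu$.

\begin{theorem}[\textbf{Polynomial price under heavy tails}]\label{thm:heavy}
Let Assumptions~\ref{as:convex}--\ref{as:cone} hold and let $\Prob\in\cC_\nu$ satisfy $(\mathscr H)$. Fix $b>1$ and $\beta$, and let $N\to\infty$ with $\alpha=N^{-b}$.
\begin{itemize}
\item[a)] We have $\sigma^*_\alpha=N^{b/\gamma+o(1)}$.
\item[b)] There is a rule that is $(\alpha,\beta)$-certified for $\cC_\nu$, does not depend on $\gamma$, and has size at most $N^{1/\gamma+(b-1)/\nu+o(1)}$ with probability tending to one.
\item[c)] For each $\eps>0$, every rule that uses $N$ observations and is $(\alpha,\beta')$-certified for $\cC_\nu$ has size at least $N^{1/\gamma+(b-1)/\nu-\eps}$ with probability at least $1-\beta'-o(1)$.
\end{itemize}
\end{theorem}

The price is therefore $N^{(b-1)(1/\nu-1/\gamma)+o(1)}$. Although $\gamma$ can be estimated consistently, a certified rule must extrapolate beyond level $1/N$ with the assumed index $\nu$. Any slack in this assumption costs a power of $N$, in contrast with the constant factor of Section~\ref{sec:light}.

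\appendix
\section{Proofs of Main Results}
\subsection{Technical background and preliminary lemmas}
We use the following known facts.
\begin{itemize}
\item[(F1)] Let $\uu\ne\oo$ and $\bar F(y)=\Prob\{\uu^\intercal\xxi\ge y\}$. If $\Prob\in\cC$, then $\uu^\intercal\xxi$ has a log-concave density and $\bar F$ is log-concave \citep{P73}. If $\Prob\in\cC_\nu$, then $\bar F^{-1/\nu}$ is convex \citep{B75}.
\item[(F2)] If $\Prob\in\cC$, every half-space containing the mean has probability at least $1/e$ \citep[Lemma 5.12]{LV07}.
\item[(F3)] Let $n(H)$ be the number of observations in $H$. With probability at least $1-\beta$, every closed half-space $H$ satisfies $N\Prob(H)-n(H)\le\sqrt{\kappa N\Prob(H)}$ and $n(H)-N\Prob(H)\le\sqrt{\kappa\,n(H)}$. These are the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL05}, with the shatter coefficient bounded by $(2N+1)^{d+1}$.
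\item[(F4)] For a standard Gaussian vector $\gv$ and a compact set $A$, we have $\E\exp\{\max_{\yy\in A}(\gv^\intercal\yy-\|\yy\|^2/2)\}\le\exp\{\E\max_{\yy\in A}\gv^\intercal\yy\}$ \citep{V96}.
\end{itemize}
Call the event in (F3) $\Omega_0$. On $\Omega_0$, for every $\uu\ne\oo$, every $j\ge4\kappa$ and every closed half-space $H$,
\begin{equation}\label{eq:vc}
\bar F(Y_1(\uu))\le\frac\kappa N,\qquad \bar F(Y_j(\uu))\ge\frac j{2N},\qquad N\Prob(H)\ge4\kappa\ \Rightarrow\ n(H)\ge\frac{N\Prob(H)}2 .
\end{equation}
The first inequality follows from (F3) for the half-spaces $\{\uu^\intercal\zz\ge y\}$ with $y\downarrow Y_1(\uu)$, which contain no observation. The other two are immediate from (F3).

Every lower bound uses the following comparison. If a rule based on $n$ observations is $(\alpha,\beta')$-certified for a class containing $\Q$, then, with data drawn from $\Prob$,
\begin{equation}\label{eq:twopoint}
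\Pr\big\{\text{the rule returns }\xx\text{ with }\Q(\cS(\xx)^c)>\alpha\big\}\le\beta'+n\,\TV(\Prob,\Q).
\end{equation}

The next five lemmas are proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:lc}
Let $\Prob\in\cC$.
\begin{itemize}
\item[a)] We have $\mmu\in\cD_d$, and $\Prob(\cD_t^c)\le\Gamma(t)$ for $t\ge d$.
\item[b)] For $\zz\in\cD_t$, $\eta\in(0,1)$ and $y\in\R$,
\[
\Prob\{\uu^\intercal\xxi\ge(1-\eta)\uu^\intercal\zz+\eta y\}\ge\eta^de^{-t}\,\Prob\{\uu^\intercal\xxi\ge y\}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:contain}
Let $\Q\in\cC$ have level sets $\cD^\Q_t$. Suppose that $\oo\in\cD^\Q_d$, that $\Q\{\uu^\intercal\xxi\ge0\}\ge1/4$ for all $\uu$, and that $\ell\ge25\Lambda/\eps$ with $\eps\in(0,1)$. Then every closed convex set $S$ with $\Q(S^c)\le\alpha$ contains $(1-\eps)\cD^\Q_\ell$.
\end{lemma}

In the next two lemmas, $W:\R^d\to(-\infty,\infty]$ is a proper lower semicontinuous convex function with bounded sublevel sets. We define $\cD_t$, $h_t$ and $\cT_{L,t}$ as before, with $W$ in place of $\psi$.

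\begin{lemma}[\textbf{Tangent extension}]\label{lem:ext}
For $L>\min W$ there is a lower semicontinuous convex function $\widetilde W\le W$ whose sublevel sets are $\cD_t$ for $t\le L$ and $\cT_{L,t}$ for $t\ge L$. The diameter of $\cT_{L,t}$ grows at most linearly in $t$.
\end{lemma}

\begin{lemma}\label{lem:rv}
Suppose that $W=\infty$ outside $\cE$, and that $W(t\zz)\sim\varphi(\zz)\lambda(t)$ uniformly on compact subsets of $\cE\setminus\{\oo\}$. Here $\varphi$ is continuous and positive, and $\lambda$ is regularly varying with index $\omega>0$ and has asymptotic inverse $s$. Then $\cD^*=\{\zz\in\cE:\varphi(\zz)\le1\}$ is a convex body and, in Hausdorff distance as $L\to\infty$,
\[
\frac{\cD_L}{s(L)}\to\cD^*,\qquad \frac{\cT_{L,mL}}{s(L)\,(1+(m-1)/\omega)}\to\cD^*\quad\text{uniformly in }m\ge1 .
\]
\end{lemma}

\begin{lemma}\label{lem:value}
Let Assumptions~\ref{as:convex}--\ref{as:cone} hold.
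\begin{itemize}
\item[a)] If $\sigma(\xx)<R\,\cV(B)$, then $\cS(\xx)$ is disjoint from $\{\uu^\intercal\zz\ge R\}$ for some $\uu\in\Theta$.
\item[b)] Let $\cD^*$ be as in Lemma~\ref{lem:rv}. Then $0<\cV(\cD^*)<\infty$. If $A_N$ are compact convex sets with $A_N/s_N\to\cD^*$, then $\cV(A_N)\sim s_N\cV(\cD^*)$.
\end{itemize}
\end{lemma}

\subsection{Proofs from Section~\ref{sec:model}}\

\noindent\textbf{Proof of Proposition~\ref{prop:need}.}
The density is positive far out in $\cE$, so $p_0=\min_{\uu\in\Theta}\Prob\{\uu^\intercal\xxi\ge1\}>0$. Put $C=2/p_0$. We may assume $C\alpha<1$.

For $R>1$, let $\Q$ be the mixture of $\Prob$, with weight $1-C\alpha$, and the law of $R\xxi$, with weight $C\alpha$. Then $\Q$ satisfies the same tail condition as $\Prob$, with $\lambda$ multiplied by a constant, and $\TV(\Prob,\Q)\le C\alpha$. By Lemma~\ref{lem:value}(a), every $\xx$ with $\sigma(\xx)<R\cV(B)$ has $\Q(\cS(\xx)^c)\ge C\alpha p_0>\alpha$. By \eqref{eq:twopoint}, such a decision is returned with probability at most $\beta+CN\alpha$. Let $R\to\infty$.\qed

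\subsection{Proofs from Section~\ref{sec:main}}\

\noindent\textbf{Proof of Theorem~\ref{thm:valid}.}
We work on $\Omega_0$ and drop the argument $\uu$.

\textbf{a)} Let $y=Y_1+\tau_j(Y_1-Y_j)$, so that $Y_1=(y+\tau_jY_j)/(1+\tau_j)$. By (F1) and \eqref{eq:vc},
\[
\bar F(y)\le\frac{\bar F(Y_1)^{1+\tau_j}}{\bar F(Y_j)^{\tau_j}}\le\frac\kappa N\Big(\frac{2\kappa}j\Big)^{\tau_j}=\delta .
\]

\textbf{b)} We have $\delta_\alpha\le e^{-t_\alpha}\le\alpha\le\kappa/N$. Since $j_0\ge4\kappa$, \eqref{eq:vc} gives $\bar F(Y_{j_0})\ge1/14$. For $\zz\in\cD_{t_\alpha}$, Lemma~\ref{lem:lc}(b) with $\eta=1/\ell$ yields
\[
\bar F\big((1-\tfrac1\ell)\uu^\intercal\zz+\tfrac1\ell Y_{j_0}\big)\ge\frac{\ell^{-d}e^{-t_\alpha}}{14}>\delta_\alpha\ge\bar F(\hat q_{\delta_\alpha}).
\]
As $\bar F$ is nonincreasing and $\uu$ is arbitrary, $\zz\in\Uh$. Thus $\cD_{t_\alpha}\subseteq\Uh$, and $\Prob(\Uh^c)\le\Gamma(t_\alpha)=\alpha$ by Lemma~\ref{lem:lc}(a).\qed

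\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}(a).}
The sets $\Uh$ and $\cT_{L,\ell}$ are translation equivariant, so assume $\mmu=\oo$. Put $\Delta=\log N-L$ and $\theta=\Lambda/\Delta$. Then $\theta\le\eps/25$ and $\Delta\le\ell-L$. Also $e^\Lambda\ge50$.

\textbf{Step 1: Elementary bounds.} Since $\log(2N+1)\le2\ell$, we have $\kappa\le16d\ell+32/\beta\le e^{3\Lambda}$. For $d\le t\le2\ell$, we have $\Gamma(t)\le(2e\ell)^de^{-t}\le\ell^{3d}e^{-t}$. It follows that
\begin{equation}\label{eq:elem}
N\Gamma(\log N+3\Lambda)\le\beta,\qquad t_\alpha\le\ell+3\Lambda,\qquad\log(1/\delta_\alpha)\le\ell+5\Lambda .
\end{equation}
By Lemma~\ref{lem:lc}(a), all observations lie in $\cD_{\log N+3\Lambda}$ with probability at least $1-\beta$. We work on the intersection of this event with $\Omega_0$.

\textbf{Step 2: Order statistics.} Fix $\uu\ne\oo$, and write $h=h_L(\uu)$ and $h'=h_L'(\uu)\ge0$. We have $h\ge0$ because $\oo\in\cD_d\subseteq\cD_L$. By concavity of $t\mapsto h_t(\uu)$,
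\[
Y_1\le h+(\Delta+3\Lambda)h'.
\]
Let $p=\ell^{-d}e^{-L-1}$ and $j=\lfloor Np/2\rfloor$. Then
\[
\frac j{2\kappa}\ge\frac{e^{\Delta-4\Lambda}}{8e}\ge e^{\Delta-5\Lambda}\ge2,
\]
so $j$ is admissible in \eqref{eq:qhat}. By Lemma~\ref{lem:lc}(b) with $y=0$ and by (F2), the half-space $\{\uu^\intercal\zz\ge(1-1/\ell)h\}$ has probability at least $p$. By \eqref{eq:vc} it contains at least $j$ observations, so
\[
Y_j\ge(1-1/\ell)h .
\]
Similarly, $\{\uu^\intercal\zz\ge0\}$ contains at least $N/(2e)\ge j_0$ observations, so $Y_{j_0}\ge0$.

\textbf{Step 3: The extrapolation.} Take $\delta=\delta_\alpha$. Since $j/(2N)\le e^{-L}$, \eqref{eq:elem} gives
\[
1+\tau_j=\frac{\log(j/(2N\delta_\alpha))}{\log(j/(2\kappa))}\le\frac{\ell-L+5\Lambda}{\Delta-5\Lambda}\le\frac{\ell-L}{\Delta}\cdot\frac{1+5\theta}{1-5\theta}.
\]
In particular $\tau_j/\ell\le2/\Delta\le\theta$. Combining this with Step 2,
\[
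\hat q_{\delta_\alpha}\le\Big(1+\frac{\tau_j}\ell\Big)h+(1+\tau_j)(\Delta+3\Lambda)h'\le\frac{(1+5\theta)(1+3\theta)}{1-5\theta}\,\big(h+(\ell-L)h'\big).
\]
Now let $\zz\in\Uh$. Since $Y_{j_0}\ge0$ and $1/\ell\le\theta$,
\[
\uu^\intercal\zz\le G(\theta)\big(h+(\ell-L)h'\big),\qquad G(\theta)=\frac{(1+5\theta)(1+3\theta)}{(1-5\theta)(1-\theta)} .
\]
The function $G$ is increasing and convex on $[0,1/25]$, with $G(0)=1$ and $G(1/25)=7/4$. Hence $G(\theta)\le1+\eps$. As $\uu$ was arbitrary, $\zz\in(1+\eps)\cT_{L,\ell}$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}(b).}
Again assume $\mmu=\oo$. Let $\widetilde\psi$ be the tangent extension of $\psi$ at level $L$, given by Lemma~\ref{lem:ext}. It grows at least linearly, so there is a distribution $\Q\in\cC$ with density proportional to $e^{-\widetilde\psi}$. Since $\min\widetilde\psi=0$, the level sets of $\Q$ are $\cD^\Q_t=\cD_t$ for $t\le L$ and $\cD^\Q_t=\cT_{L,t}$ for $t\ge L$.

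The laws $\Prob$ and $\Q$ have the same conditional distribution given $\cD_L$. Note that $L\ge2\Lambda\ge d$. By Lemma~\ref{lem:lc}(a), applied to each law, both give $\cD_L^c$ probability at most $\Gamma(L)$. Therefore
\[
\TV(\Prob,\Q)\le\Gamma(L)\le(e\ell)^de^{-L}\le\beta/n .
\]
By (F2), $\Q\{\uu^\intercal\xxi\ge0\}\ge1/e-1/10\ge1/4$ for all $\uu$. Also $\oo\in\cD_d=\cD_d^\Q$. By Lemma~\ref{lem:contain}, every decision that is feasible under $\Q$ has a safe set containing $(1-\eps)\cT_{L,\ell}$. The claim now follows from \eqref{eq:twopoint}.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:inst}.}
The hypothesis reads $\log n\le\log N-27\Lambda/\eps$. Hence $L=\log n+2\Lambda$ satisfies the conditions of both parts of Theorem~\ref{thm:main}, and the inclusion follows.

Put $t=(1+\eps)/(1-\eps)$. Under either additional condition, $\cS(\xx')-(1-1/t)\mmu\subseteq\cS(\xx')$. Hence $\Uh\subseteq t\cS(\xx')=\cS(t^r\xx')$, and so $\cV(\Uh)\le t\sigma(\xx')$.\qed

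\subsection{Proofs from Section~\ref{sec:light}}\

\noindent\textbf{Proof of Theorem~\ref{thm:light}.}
Lemma~\ref{lem:rv} applies to $W=\psi$ with $\omega=\gamma$. The hypotheses give $\Lambda=o(\log N)$, so $N\ge28\kappa$ for large $N$. Put $\eps=(\Lambda/\log N)^{1/2}$, which tends to zero.

\textbf{a)} A decision whose safe set contains $\cD_{t_\alpha}$ is feasible, and $t_\alpha\sim\ell$. By (F2) and Lemma~\ref{lem:contain}, applied to the law of $\xxi-\mmu$, every feasible safe set contains $\mmu+(1-\eps)(\cD_\ell-\mmu)$. After division by $s(\ell)$, both sets converge to $\cD^*$. Apply Lemma~\ref{lem:value}(b).

\textbf{b)} Take $L=\log N-25\Lambda/\eps$, so that $L\sim\log N$. Then
\begin{equation}\label{eq:norm}
s(L)\Big(1+\frac{\ell/L-1}\gamma\Big)\sim s(\log N)\Big(1+\frac{b-1}\gamma\Big)=\frac{\sigma_N}{\sigma^*}.
\end{equation}
Lemmas~\ref{lem:rv} and \ref{lem:value}(b) give $\cV(\cT^+_L)\sim\sigma_N$. Apply Theorem~\ref{thm:main}(a).

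\textbf{c)} In Theorem~\ref{thm:main}(b), $\beta$ is a free parameter. Take it to be $1/\log N$, and redefine $\Lambda$ and $\eps$ accordingly. Put $n=N$ and $L=\log N+2\Lambda$. Then $L\le\ell$ for large $N$, because $\liminf b>1$. Relation \eqref{eq:norm} holds again, so $\cV(\cT^-_L)\sim\sigma_N$.

The last assertion follows from $s(b\log N)\sim b^{1/\gamma}s(\log N)$.\qed

\subsection{Proofs from Section~\ref{sec:gauss}}\

\noindent\textbf{Proof of Theorem~\ref{thm:gauss}.}
Condition on the first half of the sample. By (F1), each nonzero projection of $\xxi$ has a log-concave density. By Theorem~\ref{thm:valid}(a) in dimension one and a union bound, all the bounds in Step 2 are valid with probability at least $1-\beta$. An accepted candidate then violates each constraint with probability at most $\alpha/K$. (A constraint with $\av_k(\xx_\rho)=\oo$ holds surely, by \eqref{eq:socp}.) Hence the algorithm is certified.

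An affine change of $\zz$ preserves the class $\cC$, the form of the constraints and the algorithm. We therefore assume $\Prob=\mathcal N(\oo,I)$ from now on.

\textbf{a)} Since $d=o(N)$, with probability tending to one the sample mean has norm at most $1$ and the sample covariance is within $o(1)$ of $I$ in operator norm \citep[Section 4.7]{V18}. Take $\rho=\lceil(1+\eps/2)\rho_N\rceil$, which is at most $\ell$ for large $N$. We may assume that $V((1+\eps)\rho_N)$ is finite.

On the above event, for large $N$, every point feasible for \eqref{eq:socp} with factor $(1+\eps)\rho_N$ is feasible for the estimated program with factor $\rho$. Thus $\xx_\rho$ exists and $c(\xx_\rho)\le V((1+\eps)\rho_N)$. On the same event,
\[
(1+\eps/3)\rho_N\|\av_k(\xx_\rho)\|\le w_k(\xx_\rho)\quad\text{for all }k .
\]
It remains to show that $\xx_\rho$ is accepted.

Given the first half, each nonzero projection of the second half, divided by $\|\av_k(\xx_\rho)\|$, is a standard normal sample of size $n$. Fix $\theta\in(0,1)$. Let $j=\lceil N^\theta\rceil$ and let $y$ solve $n\bar\Phi(y)=2j$, so that $y\sim\sqrt{2(1-\theta)\log N}$. By a union bound and the Chernoff bound, with probability at least $1-1/\log N-Ke^{-j/4}$ all $K$ samples satisfy
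\[
Y_1\le\sqrt{2\log(NK\log N)}\qquad\text{and}\qquad Y_j\ge y .
\]
Here $\kappa=O(\log N)$, so $\tau_j\to(b-1)/\theta$. Each normalized bound is therefore at most
\[
\sqrt{2\log N}\,\Big(1+(b-1)\frac{1-\sqrt{1-\theta}}\theta+o(1)\Big).
\]
The fraction tends to $1/2$ as $\theta\downarrow0$. For a small fixed $\theta$ and large $N$, the bound is below $(1+\eps/3)\rho_N$, and $\xx_\rho$ is accepted.

\textbf{b)} Since $V$ is nondecreasing, we may assume $(1-\eps)(1+b)/2>1$. Put $\rho=(1-\eps)\rho_N$. Fix $v<V(\rho)$ and let $\cX_v=\{\xx\in\cX:c(\xx)\le v\}$, which we may assume nonempty. We show that the rule returns a point of $\cX_v$ with probability at most $\beta'+o(1)$, where the $o(1)$ does not depend on $v$. Letting $v\uparrow V(\rho)$ then proves the claim.

\textbf{Step 1: Exposed directions.} The continuous function $\max_k\{\rho\|\av_k(\xx)\|-w_k(\xx)\}$ is positive on the compact convex set $\cX_v$. It equals the maximum of
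\[
\sum_k\big(\rho\,\yy_k^\intercal\av_k(\xx)-\pi_kw_k(\xx)\big)
\]
over the compact convex set $\{(\yy_k,\pi_k)_k:\|\yy_k\|\le\pi_k,\ \sum_k\pi_k=1\}$. By the minimax theorem, a single choice of $(\yy_k,\pi_k)_k$ makes the sum positive on all of $\cX_v$. Put $\uu_k=\yy_k/\pi_k$, with $\uu_k=\oo$ if $\pi_k=0$. Then $\|\uu_k\|\le1$, and
\begin{equation}\label{eq:exposed}
\text{every }\xx\in\cX_v\text{ satisfies }\av_k(\xx)^\intercal(\rho\uu_k)>w_k(\xx)\text{ for some }k .
\end{equation}

\textbf{Step 2: The alternative.} Let $A$ be the convex hull of $\oo,\uu_1,\dots,\uu_K$. Define $\rho_0>0$ by $\rho_0^2=2\log(N(K+1)^2\log^2N)$, so that $\rho_0\sim\sqrt{2\log N}$. Put
\[
\widetilde\psi(\zz)=\min\big\{\tfrac12\|\zz-\yy\|^2+\rho_0s:\ s\ge0,\ \yy\in sA\big\}.
\]
This function is convex, being a partial minimum of a convex function over a convex set. Let $Z=(2\pi)^{-d/2}\int e^{-\widetilde\psi}$, which Step 3 shows to be finite, and let $\Q\in\cC$ have density $(2\pi)^{-d/2}e^{-\widetilde\psi}/Z$. By construction, as measures,
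\begin{equation}\label{eq:dom}
\Q\ge Z^{-1}e^{-\rho_0s}\,\mathcal N(\yy,I)\qquad\text{for all }s\ge0\text{ and }\yy\in sA .
\end{equation}
Taking $s=0$ shows that $Z\ge1$ and $\TV(\Prob,\Q)\le Z-1$.

\textbf{Step 3: $Z=1+o(1/N)$.} Let $F_s(\zz)=\max_{\yy\in sA}(\zz^\intercal\yy-\|\yy\|^2/2)$, which is nondecreasing in $s$. Then $Z=\E M(\gv)$, where
\[
M(\zz)=\sup_{s\ge0}e^{F_s(\zz)-\rho_0s}\le\int_0^\infty\rho_0e^{F_s(\zz)-\rho_0s}\,ds .
\]
If $\uu_k^\intercal\zz\le\rho_0$ for all $k$, then $F_s(\zz)\le\rho_0s$ for all $s$, and $M(\zz)=1$. Hence
\begin{equation}\label{eq:Z}
Z-1\le\sum_{k=1}^K\int_0^\infty\rho_0e^{-\rho_0s}\,\E\big[e^{F_s(\gv)};\ \uu_k^\intercal\gv>\rho_0\big]\,ds .
\end{equation}
Put $m=\sqrt{2\log(K+1)}$, so that $m\le\rho_0/2$ for large $N$. Since $\E\max_{\yy\in A}\gv^\intercal\yy\le m$, (F4) gives $\E e^{F_s(\gv)}\le e^{sm}$. For $t\ge0$ we also have $F_s(\zz+t\uu_k)\le F_s(\zz)+ts$. By the Gaussian shift formula,
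\[
\E\big[e^{F_s(\gv)};\ \uu_k^\intercal\gv>\rho_0\big]\le e^{-t\rho_0}\,\E e^{F_s(\gv)+t\uu_k^\intercal\gv}\le e^{-t\rho_0+t^2/2}\,\E e^{F_s(\gv+t\uu_k)}\le e^{-t\rho_0+t^2/2+ts+sm}.
\]
For $s\le\rho_0$, take $t=\rho_0-s$. The integrand in \eqref{eq:Z} is then at most
\[
\rho_0e^{-\rho_0^2/2-s^2/2+sm}\le\rho_0(K+1)e^{-\rho_0^2/2}.
\]
For $s>\rho_0$, take $t=0$. The integrand is then at most $\rho_0e^{-\rho_0s/2}$. Altogether,
\[
Z-1\le K\big((K+1)\rho_0^2+2\big)e^{-\rho_0^2/2}=O\Big(\frac1{N\log N}\Big).
\]

\textbf{Step 4: Cheap decisions fail under $\Q$.} For large $N$ we have $s:=\rho-\rho_0>0$. Let $\xx\in\cX_v$. By \eqref{eq:exposed}, $\cS(\xx)^c$ contains an open half-space that contains some $\rho\uu_k$. This point is within distance $\rho_0$ of $s\uu_k\in sA$. By \eqref{eq:dom},
\[
\Q(\cS(\xx)^c)\ge Z^{-1}e^{-\rho_0(\rho-\rho_0)}\,\bar\Phi(\rho_0)=N^{1-(1-\eps)(1+b)+o(1)}>N^{-b}
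\]
for large $N$. Now apply \eqref{eq:twopoint} and Step 3.\qed

\subsection{Proofs from Section~\ref{sec:heavy}}\

\noindent\textbf{Proof of Theorem~\ref{thm:heavy}.}
\textbf{a)} Under $(\mathscr H)$, $f(\zz)=\|\zz\|^{-d-\gamma+o(1)}$ as $\|\zz\|\to\infty$ in $\cE$. Hence both $\Prob\{\|\xxi\|>R\}$ and $\min_{\uu\in\Theta}\Prob\{\uu^\intercal\xxi\ge R\}$ equal $R^{-\gamma+o(1)}$. The first estimate and $\cV(RB)=R\cV(B)$ give the upper bound on $\sigma^*_\alpha$. The second estimate and Lemma~\ref{lem:value}(a) give the lower bound.

\textbf{b)} Let $j=\lceil4\kappa\rceil$ and $\tau=(2d\kappa/(N\alpha))^{1/\nu}/(1-2^{-1/\nu})$. For each of the $2d$ signed coordinate vectors $\uu$, put $y(\uu)=Y_1(\uu)+\tau(Y_1(\uu)-Y_j(\uu))$. The rule optimizes robustly over the box defined by the inequalities $\uu^\intercal\zz\le y(\uu)$. On $\Omega_0$, (F1) and \eqref{eq:vc} give, for any distribution in $\cC_\nu$,
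\[
\bar F(y)^{-1/\nu}\ge(1+\tau)\bar F(Y_1)^{-1/\nu}-\tau\bar F(Y_j)^{-1/\nu}\ge\tau(1-2^{-1/\nu})(N/\kappa)^{1/\nu}=(2d/\alpha)^{1/\nu}.
\]
So the box has probability at least $1-\alpha$, and the rule is certified.

The box lies in the ball of radius $\sqrt d\,(1+2\tau)\max_i\|\xxi_i\|$ about the origin. We have $\tau=N^{(b-1)/\nu+o(1)}$, and $\max_i\|\xxi_i\|\le N^{1/\gamma+o(1)}$ with probability tending to one. This proves (b).

\textbf{c)} Lemma~\ref{lem:rv} applies to $W=f^{-1/(d+\nu)}$, with scaling function $\lambda_W(t)=(t^{-d}\lambda(t))^{-1/(d+\nu)}$ of index $(d+\gamma)/(d+\nu)$. Fix $0<\eta<(b-1)/2$. Put $R=N^{(1+\eta)/\gamma}$ and $L=\lambda_W(R)$. Then $s(L)\sim R$ and
\[
R^dL^{-(d+\nu)}=\lambda(R)=N^{-1-\eta+o(1)}.
\]
The convex body $\cD^*$ contains a ball in its interior, which is centered at the origin if $\cE=\R^d$ and lies in the open orthant otherwise. By Lemma~\ref{lem:rv}, there are therefore constants $c_0,C_0>0$ such that, for large $N$, all $m\ge1$ and all $\uu\in\Theta$,
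\begin{equation}\label{eq:vol}
\mathrm{vol}(\cT_{L,mL})\le C_0(mR)^d,\qquad\mathrm{vol}\big(\cT_{L,mL}\cap\{\uu^\intercal\zz\ge c_0mR\}\big)\ge c_0(mR)^d .
\end{equation}

Let $\widetilde W$ be the tangent extension of $W$ at level $L$, and put $Z=\int\widetilde W^{-(d+\nu)}$. Since $\widetilde W\le W$, with equality on $\cD_L$,
\[
0\le Z-1\le\sum_{i\ge0}(2^iL)^{-(d+\nu)}\,\mathrm{vol}(\cT_{L,2^{i+1}L})=O\big(R^dL^{-(d+\nu)}\big)=o(1/N).
\]
Let $\Q\in\cC_\nu$ have density $\widetilde W^{-(d+\nu)}/Z$. Then $\Q\ge\Prob/Z$, so $\TV(\Prob,\Q)=o(1/N)$.

Take $m=N^{(b-1-2\eta)/\nu}$. By \eqref{eq:vol}, for every $\uu\in\Theta$ and large $N$,
\[
\Q\{\uu^\intercal\xxi\ge c_0mR\}\ge Z^{-1}(mL)^{-(d+\nu)}c_0(mR)^d=N^{-b+\eta+o(1)}>\alpha .
\]
By Lemma~\ref{lem:value}(a), every decision that is feasible under $\Q$ has size at least
\[
c_0mR\,\cV(B)=c_0\cV(B)\,N^{(1+\eta)/\gamma+(b-1-2\eta)/\nu}.
\]
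Choose $\eta$ small and apply \eqref{eq:twopoint}.\qed

\section{Proofs of Intermediate Results}\label{app:B}
\noindent\textbf{Proof of Lemma~\ref{lem:lc}.}
\textbf{a)} This bound is known \citep[see][]{FMW16}, and the argument is short. Translate so that $\psi(\oo)=0$. For $\theta\in(0,1)$, convexity gives $\psi((1-\theta)\zz)\le(1-\theta)\psi(\zz)$. Hence
\[
\int e^{-(1-\theta)\psi}\le(1-\theta)^{-d}\int e^{-\psi},\qquad\text{that is,}\qquad\E e^{\theta\psi(\xxi)}\le(1-\theta)^{-d}.
\]
Markov's inequality with $\theta=1-d/t$ gives the tail bound. By Jensen's inequality, $\theta\psi(\mmu)\le\theta\,\E\psi(\xxi)\le-d\log(1-\theta)$. Letting $\theta\downarrow0$ gives $\psi(\mmu)\le d$.

\textbf{b)} For every $\yy$, convexity and $\psi\ge0$ give $\psi((1-\eta)\zz+\eta\yy)\le t+\psi(\yy)$. Thus $f((1-\eta)\zz+\eta\yy)\ge e^{-t}f(\yy)$. Integrate over $\{\uu^\intercal\yy\ge y\}$ and change variables.\qed

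\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:contain}.}
Let $t=\ell-d\log\ell-2$, so that $t\ge d$, and let $\zz\in\cD^\Q_t$. Apply Lemma~\ref{lem:lc}(b) to $\Q$ with $\eta=1/\ell$ and $y=0$. It shows that every closed half-space containing $(1-1/\ell)\zz$ has probability at least $\ell^{-d}e^{-t}/4=e^2\alpha/4>\alpha$. So this point cannot be separated from $S$, and $(1-1/\ell)\cD_t^\Q\subseteq S$.

Since $\oo\in\cD^\Q_d$, convexity gives $\frac{t-d}{\ell-d}\cD^\Q_\ell\subseteq\cD^\Q_t$. Finally,
\[
\Big(1-\frac1\ell\Big)\frac{t-d}{\ell-d}\ge1-\frac1\ell-\frac{2\Lambda}{\ell-\Lambda}\ge1-\eps ,
\]
and $\cD^\Q_\ell$ is convex and contains the origin.\qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:ext}.}
For $t,t'\ge\min W$ and $\theta\in[0,1]$, we have $\theta\cD_t+(1-\theta)\cD_{t'}\subseteq\cD_{\theta t+(1-\theta)t'}$. Hence $t\mapsto h_t(\uu)$ is concave and nondecreasing on $[\min W,\infty)$. It is continuous there, including at the endpoint by compactness.

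Let $\widetilde h_t(\uu)$ equal $h_t(\uu)$ for $t\le L$, and $h_L(\uu)+(t-L)h'_L(\uu)$ for $t\ge L$. This function of $t$ is again concave, nondecreasing and continuous, and $\widetilde h_t\ge h_t$. The set
\[
\{(\zz,t):t\ge\min W,\ \uu^\intercal\zz\le\widetilde h_t(\uu)\text{ for all }\uu\}
\]
is therefore closed, convex and closed under increasing $t$, and it contains the epigraph of $W$. It is the epigraph of the required function $\widetilde W$. The bound on the diameter follows by taking $\uu$ to be the signed coordinate vectors.\qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:rv}.}
Regular variation makes $\varphi$ homogeneous of degree $\omega$. With $\varphi(\oo)=0$, it is continuous on $\cE$, and it is convex as a limit of convex functions. So $\cD^*$ is a convex body. Let $h^*$ be its support function.

For $\theta>0$, we have $W(s(L)\zz)/L\to\theta$ uniformly on the compact shell $\{\zz\in\cE:\varphi(\zz)=\theta\}$. For large $L$, the convex set $\cD_L/s(L)$ therefore contains a given shell with $\theta<1$ and misses a given shell with $\theta>1$. It also contains a point tending to $\oo$, namely a minimizer of $W$ divided by $s(L)$. Being convex, it lies inside the outer shell and contains the convex hull of the inner shell and this point. Letting $\theta\to1$ shows that $h_L/s(L)\to h^*$ uniformly on the unit sphere.

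For $\theta>1$, concavity gives
\[
\frac{h_{\theta L}-h_L}{\theta-1}\le Lh'_L\le\frac{h_L-h_{L/\theta}}{1-1/\theta}.
\]
The function $s$ is regularly varying with index $1/\omega$ \citep[Theorem 1.5.12]{BGT87}. Divide by $s(L)$, let $L\to\infty$, and then let $\theta\downarrow1$. This shows that $Lh'_L/s(L)\to h^*/\omega$ uniformly on the sphere. Consequently
\[
\frac{h_L+(m-1)Lh'_L}{s(L)\,(1+(m-1)/\omega)}\to h^*
\]
uniformly on the sphere and in $m\ge1$. For any $\delta>0$, the normalized tangent body thus eventually lies between $\{\zz:\zz+\delta B\subseteq\cD^*\}$ and $\cD^*+\delta B$. Both sets converge to $\cD^*$ as $\delta\downarrow0$, because $\cD^*$ has nonempty interior.\qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:value}.}
Under Assumptions~\ref{as:convex} and \ref{as:cone}, a nonempty safe set is an intersection of closed half-spaces with outer normals in $\Theta$. If $\sigma(\xx)<R\cV(B)=\cV(RB)$, then $\cS(\xx)$ does not contain $RB$. Either it is empty, or one of these half-spaces has offset less than $R$. This proves (a).

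The same representation shows that $\cV(A)\le\cV(A')$ whenever the support function of $A$ is at most that of $A'$ on $\Theta$. On $\Theta$, the function $h^*$ is bounded above and bounded away from zero. Comparison with balls gives $0<\cV(\cD^*)<\infty$. Moreover, the support function of $A_N/s_N$ lies between $(1-o(1))h^*$ and $(1+o(1))h^*$ on $\Theta$. Part (b) follows from the homogeneity of $\cV$.\qed

\end{document}
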